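\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Ja}{\mathcal L}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Harmonic vector fields and the index of free boundary minimal surfaces in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Morse index of compact, orientable minimal surfaces $\Sigma$ that are immersed in the unit ball $\B^3$ and meet the unit sphere orthogonally along their boundary. One would like to know how much of the topology and geometry of $\Sigma$ is controlled by its index. If $\Sigma$ has genus $g$ and $b$ boundary components, then $3\ind(\Sigma)\geq 2g+b-1$, by work of P. Sargent \cite{S} and of L. Ambrozio, A. Carlotto and B. Sharp \cite{ACS}. Carlotto \cite{C} recently raised the right-hand side to $2g+b+3$ for non-flat surfaces.

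A non-flat surface has index at least $4$ \cite{D1}, and the critical catenoid attains this value \cite{D1,SZ,T1}. By analogy with F. Urbano's characterization of the Clifford torus among orientable minimal immersions into $S^3$ \cite{U}, it is conjectured that no other surface does (see \cite{D2} and \cite[Open Question 6]{Li}). This is known for annuli \cite{D1,T1}. Symmetric examples of index $5$ and $6$ have been identified by M. Karpukhin and M. Schulz \cite{KS} (see also H. Tran \cite{T2} for index $6$).

\medskip

In $S^3$, the components of the unit normal are eigenfunctions of the Jacobi operator with eigenvalue $-2$, and both \cite{U} and \cite{C} rest on this fact. In the ball, B. Devyver \cite{D2} found that they are instead eigenfunctions of a non-local operator $\mathscr A$, obtained by restricting the index form to Jacobi fields. Since test functions built from the topology are rarely Jacobi fields, the spherical arguments do not carry over. For immersed surfaces there is a second difficulty. Index $4$ forces $\Sigma$ to be \emph{star-shaped}, meaning that the support function $\langle x,N\rangle$ has no interior zero. For embedded surfaces this implies $g=0$. But star-shaped immersions can have arbitrarily large genus, as finite covers of embedded genus zero surfaces show.

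\medskip

Our purpose is to prove three lower bounds for the index, and to apply the first to the immersed problem. Let $\Sigma$ be non-flat, with area $|\Sigma|$ and boundary components of lengths $L_1,\dots,L_b$. In Theorem \ref{A} we show that
\begin{equation}\label{i1}
3\ind(\Sigma)\ \geq\ 2g+2\sum_{j=1}^b\Big\lceil \frac{L_j}{\pi}\Big\rceil\ \geq\ 2g+\max\Big\{2b,\ \frac4\pi|\Sigma|\Big\}.
\end{equation}
Thus the index controls the sum of the genus and the area, with explicit constants. In Theorem \ref{C} we show that each eigenvalue of $\mathscr A$ below $+2$ contributes to the index. This gives
\begin{equation}\label{i2}
3\ind(\Sigma)\geq 2g+b+3+\nul(\Sigma).
\end{equation}
In Theorem \ref{B} we remove the factor $3$ altogether for star-shaped surfaces:
\begin{equation}\label{i3}
\ind(\Sigma)\geq 2g+b-1.
\end{equation}
This comes from an exact identity between the index form and the Steklov form.

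Finally, Theorem \ref{four} shows that an immersed surface of index $4$ other than the critical catenoid is of one of two kinds. Either it is an embedded pair of pants, or it has genus one, two or three boundary curves which are not all simple, and area in $(2\pi,\frac{5\pi}2]$. It follows that the conjecture holds for centrally symmetric immersions. We do not exclude these two kinds in general, so the full conjecture is not proved here.

\medskip

The use of the components of harmonic vector fields as test functions goes back to A. Ros \cite{R}. In \cite{ACS,S,C} these fields are tangent or normal to the boundary. We allow a normal component of low frequency, which plays the role of the poles at the ends in the work of O. Chodosh and D. Maximo \cite{CM}. The fields used for \eqref{i2} are Euclidean counterparts of those used in $S^3$ in \cite{C}.

\section{Preliminaries}

Throughout, $x:\Sigma\to\B^3$ is a free boundary minimal immersion of a compact, connected, orientable surface, and it is \emph{not flat}. The boundary components are $\Gamma_1,\dots,\Gamma_b$. We set
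$$\beta=2g+b-1,\qquad L=\sum_jL_j=2|\Sigma|.$$
Let $N$ be a unit normal, $A=-dN$ the shape operator, $J=N\times\cdot$ the rotation of the tangent plane, and $\xi=\langle x,N\rangle$. We write $x_a=\langle x,a\rangle$ and $N_a=\langle N,a\rangle$ for $a\in\R^3$, and $\top$ denotes tangential projection. The tensors $A$ and $JA$ are symmetric, trace-free and divergence-free, and $A^2=\frac12|A|^2\,\mathrm{id}=-K\,\mathrm{id}$. With $\Delta=\dv\nabla$ and $\Ja=\Delta+|A|^2$, one has
\begin{equation}\label{int}
\nabla x^\top=\mathrm{id}+\xi A,\quad \nabla\xi=-Ax^\top,\quad \Delta x=0,\quad \Ja N=0,\quad \Ja\xi=0.
\end{equation}
Along $\pd\Sigma$ the outward conormal is $\nu=x$. We put $T=J\nu$, and a prime denotes differentiation along $T$. There is a function $k$ with $A\nu=k\nu$ and $AT=-kT$, and
\begin{equation}\label{bd}
T'=-x-kN,\quad N'=kT,\quad \pd_\nu N=-kx,\quad \xi=0,\quad \pd_\nu\xi=-k.
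\end{equation}

The Hopf differential is holomorphic, non-zero and real along the boundary, so $A$ has finitely many zeros. In particular, no $\Gamma_j$ is mapped into a great circle. Also, none of the functions $N_a$ ($a\ne0$) and $\langle x-z,N\rangle$ ($z\in\R^3$) vanishes identically, as one sees from their gradients.

The index form and the Steklov form are
$$Q(u)=\int_\Sigma(|\nabla u|^2-|A|^2u^2)-\int_{\pd\Sigma}u^2,\qquad S(u)=\int_\Sigma|\nabla u|^2-\int_{\pd\Sigma}u^2.$$
We denote by $\ind(\Sigma)$ and $\nul(\Sigma)$ the index and the nullity of $Q$. We extend $Q$ to $\R^m$-valued functions by summing over the components. The extended form has index $m\ind(\Sigma)$, and Green's formula reads
\begin{equation}\label{green}
Q(V,W)=-\int_\Sigma\langle\Ja V,W\rangle+\int_{\pd\Sigma}\langle\pd_\nu V-V,W\rangle.
\end{equation}

\begin{Lem}\label{count}
Let $E$ be a space of $\R^m$-valued functions on which $Q\le0$, and which meets the kernel of $Q$ only in $0$. Then $\dim E\le m\ind(\Sigma)$.
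\end{Lem}

\begin{proof}
If $V\in E$ is $L^2$-orthogonal to the negative eigenspaces of $Q$, then $Q(V)\geq0$, with equality only if $V$ is in the kernel. So the projection of $E$ to the sum of these eigenspaces is injective.
\end{proof}

A tangent vector field $X$ is \emph{harmonic} if $\dv X=\curl X=0$. In that case $JX$ is harmonic too. We use three standard facts:
\begin{itemize}
\item every smooth function on $\pd\Sigma$ with zero integral is the normal component of a harmonic field;
\item the harmonic fields tangent to $\pd\Sigma$ form a space of dimension $\beta$, as do those normal to $\pd\Sigma$;
\item a harmonic field that vanishes on $\pd\Sigma$ is zero.
\end{itemize}

\begin{Lem}\label{boch}
Let $X$ be a tangent vector field, with $X=p\nu+qT$ on $\pd\Sigma$. Then
\begin{equation}\label{b1}
\int_\Sigma(|\nabla X|^2-|AX|^2)=\int_\Sigma\big((\dv X)^2+(\curl X)^2\big)-\int_{\pd\Sigma}(2pq'+p^2+q^2).
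\end{equation}
If $X$ is regarded as an $\R^3$-valued function, then
\begin{equation}\label{b2}
Q(X)=\int_\Sigma\big((\dv X)^2+(\curl X)^2\big)-2\int_{\pd\Sigma}(pq'+p^2+q^2).
\end{equation}
\end{Lem}

\begin{proof}
We integrate the identity
$$|\nabla X|^2+K|X|^2=(\dv X)^2+(\curl X)^2+\dv\big(\nabla_XX-(\dv X)X\big).$$
Since $\nabla_TX=(p'-q)\nu+(q'+p)T$, the boundary integrand is $q(p'-q)-p(q'+p)$. This gives \eqref{b1}. Then \eqref{b2} follows from $|dX|^2=|\nabla X|^2+|AX|^2$ and $|A|^2|X|^2=2|AX|^2$.
\end{proof}

We will also need the $\R^3$-valued function
$$y=\tfrac12(1+|x|^2)N-\xi x,$$
whose components are the normal parts of conformal vector fields of the ball. The next lemma is the codimension one case of the main formula of \cite{D2}, in a different form.

\begin{Lem}\label{ylem}
For every $V:\Sigma\to\R^3$, one has $Q(y,V)=-2\int_\Sigma\langle N,V\rangle$.
\end{Lem}

\begin{proof}
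By \eqref{int}, $\Ja\big(\frac12(1+|x|^2)N\big)=2N-2Ax^\top$ and $\Ja(\xi x)=-2Ax^\top$, so $\Ja y=2N$. By \eqref{bd}, $\pd_\nu y=N=y$ on $\pd\Sigma$. Now apply \eqref{green}.
\end{proof}

Since $y-N$ vanishes on $\pd\Sigma$ and $\Ja N=0$, we recover the formula of A. Fraser and R. Schoen \cite{FS2}:
\begin{equation}\label{FS}
Q(N_a)=-2\int_\Sigma N_a^2.
\end{equation}

\section{A lower bound by the genus and the area}

\begin{Thm}\label{A}
One has
$$3\ind(\Sigma)\geq 2g+2\sum_{j=1}^b\Big\lceil\frac{L_j}\pi\Big\rceil.$$
In particular, $\ind(\Sigma)\geq\frac23(g+b)$ and $\ind(\Sigma)\geq\frac23g+\frac4{3\pi}|\Sigma|$.
\end{Thm}

\begin{proof}
Let $\Phi$ be the space of functions on $\pd\Sigma$ whose restriction to each $\Gamma_j$ is a trigonometric polynomial in arclength with frequencies $2\pi n/L_j<2$, $n\geq 0$. Then
$$\dim\Phi=\sum_j\big(2\lceil L_j/\pi\rceil-1\big),$$
and $\int (p')^2<4\int p^2$ for every non-zero $p\in\Phi$.

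Let $\mathcal X$ be the space of harmonic fields whose normal component $p$ lies in $\Phi$. It has dimension $\dim\Phi-1+\beta$. For $X\in\mathcal X$, \eqref{b2} and an integration by parts give
$$Q(X)=\int_{\pd\Sigma}\Big(\tfrac12(p')^2-2p^2\Big)-2\int_{\pd\Sigma}\big(q-\tfrac12p'\big)^2.$$
This is negative unless $p=q=0$, that is, unless $X=0$.

We now adjoin two more fields. The first is $x^\top$, which has divergence $2$, curl $0$, and equals $\nu$ on $\pd\Sigma$. By \eqref{b2} and its polarization,
$$Q(x^\top)=4|\Sigma|-2L=0,\qquad Q(x^\top,X)=-\int_{\pd\Sigma}(q'+2p)=0\quad(X\in\mathcal X).$$
It is not in the kernel of $Q$, because \eqref{int} gives $\Ja x^\top=2|A|^2\xi N\not\equiv0$.

The second is $y$. By Lemma \ref{ylem}, it is $Q$-orthogonal to every tangent field, and
$$Q(y)=-\int_\Sigma(1+|x|^2-2\xi^2)<0.$$

Hence the sum $E=\mathcal X\oplus\R x^\top\oplus\R y$ is direct and $Q\le0$ on $E$, with equality only on $\R x^\top$. By Lemma \ref{count},
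$$3\ind(\Sigma)\geq\dim\Phi+\beta+1=2g+2\sum_j\lceil L_j/\pi\rceil.$$
The last assertions follow from $\lceil t\rceil\geq\max\{1,t\}$ for $t>0$, and from $L=2|\Sigma|$.
\end{proof}

\section{The operator $\mathscr A$ and the nullity}

By a Jacobi field we mean a solution of $\Ja f=0$, with no boundary condition. The operator $\mathscr A$ of \cite{D2} represents $Q$ on the space of Jacobi fields, with respect to the inner product of $L^2(\Sigma)$. Let $n(\Sigma)$ be the maximal dimension of a space of smooth Jacobi fields on which $Q(f)-2\int_\Sigma f^2$ is negative definite. By the min-max principle, this is the number of eigenvalues of $\mathscr A$ that are less than $2$.

\begin{Thm}\label{C}
One has
$$3\ind(\Sigma)\geq 2g+b-1+n(\Sigma)\geq 2g+b+3+\nul(\Sigma).$$
\end{Thm}

The theorem follows from a construction which lowers the Rayleigh quotient of a Jacobi field by $2$.

\begin{Pro}\label{lower}
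Let $f$ be a smooth Jacobi field and $c\in\R$. Let $X$ be a tangent field with $\dv X=-2f$ and $\curl X=0$, such that $X=qT$ on $\pd\Sigma$. Then
$$Q(fx+X+cN)=Q(f)-2\int_\Sigma f^2-2\int_{\pd\Sigma}q^2-2c^2|\Sigma|.$$
\end{Pro}

\begin{proof}
We have $\Ja(fx)=2\nabla f$ in $\Sigma$, and $\pd_\nu(fx)-fx=(\pd_\nu f)x$ on $\pd\Sigma$. By \eqref{green} and $\dv x^\top=2$,
\begin{align*}
Q(fx)&=-\int_\Sigma\langle x^\top,\nabla f^2\rangle+\int_{\pd\Sigma}f\pd_\nu f=2\int_\Sigma f^2+Q(f),\\
Q(fx,X)&=-2\int_\Sigma\langle\nabla f,X\rangle=-4\int_\Sigma f^2.
\end{align*}
By \eqref{b2}, $Q(X)=4\int_\Sigma f^2-2\int_{\pd\Sigma}q^2$, and by \eqref{FS}, $Q(N)=-2|\Sigma|$. Finally, \eqref{bd} and \eqref{green} give
$$Q(N,fx+X)=-\int_{\pd\Sigma}kf=Q(\xi,f).$$
This is zero, because $\Ja f=0$ and $\xi$ vanishes on $\pd\Sigma$. Expanding $Q(fx+X+cN)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
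Let $f$ range over a space realizing $n(\Sigma)$. If $\int_\Sigma f=0$, a field $X$ as in Proposition \ref{lower} is obtained by solving a Neumann problem. One may add to it any harmonic field tangent to $\pd\Sigma$. So the admissible triples $(f,X,c)$ form a space of dimension at least $(n(\Sigma)-1)+\beta+1$. By Proposition \ref{lower}, $Q(fx+X+cN)<0$ for every non-zero triple. This proves the first inequality.

For the second, let $f=N_a+t\xi+f_0$, with $f_0$ in the kernel of $Q$. Since $\xi$ is $Q$-orthogonal to all Jacobi fields, $Q(f)=-2\int_\Sigma N_a^2\le0$. If $f=0$, this gives $a=0$. Then $t=0$ as well, because $\pd_\nu\xi-\xi=-k\not\equiv0$. Hence $n(\Sigma)\geq4+\nul(\Sigma)$.
\end{proof}

\section{A comparison with the Steklov problem}

Let $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$ be the Steklov eigenvalues of the Laplacian of $\Sigma$. Let $s(\Sigma)$ be the number of those lying in $(0,1]$. The coordinate functions show that $s(\Sigma)\geq3$.

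\begin{Thm}\label{B}
If $\Sigma$ is star-shaped, then
$$\ind(\Sigma)\geq 2g+b-4+s(\Sigma)\geq 2g+b-1.$$
\end{Thm}

The idea is to replace the three components of a harmonic field $X$ by the four components of the quaternionic product of $x$ and $X$. After a correction, three of them vanish on the boundary. The following identity holds whether or not $\Sigma$ is star-shaped.

\begin{Pro}\label{quat}
Let $Y$ be a harmonic field, with $Y=p\nu+qT$ on $\pd\Sigma$, and let $h$ be the harmonic extension of $p$. Set
$$u=\langle x,JY\rangle,\qquad \Xi=\big(\langle x,Y\rangle-h\big)N-\xi Y.$$
Then $\Xi=0$ on $\pd\Sigma$, and
$$Q(u)+Q(\Xi)=S(h).$$
\end{Pro}

\begin{proof}
The first assertion is clear. For the second, we begin with a Pohozaev identity. Let $\tilde Y$ be another harmonic field, with boundary components $\tilde p,\tilde q$. The tensor
$$\Theta=Y\otimes\tilde Y+\tilde Y\otimes Y-\langle Y,\tilde Y\rangle\,\mathrm{id}$$
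is trace-free and divergence-free. Integrating $\dv(\Theta x^\top)$ and using \eqref{int}, we obtain
\begin{equation}\label{poh}
2\int_\Sigma\xi\langle AY,\tilde Y\rangle=\int_{\pd\Sigma}(p\tilde p-q\tilde q).
\end{equation}

Put $X=JY$ and $Z=x\times X=\langle x,Y\rangle N-\xi Y$, so that $\Xi=Z-hN$. As $X$ is harmonic, its rough Laplacian is $KX$, and therefore $\Ja X=2\langle A,\nabla X\rangle N$ (cf. \cite{R}). Since $\Delta x=0$ and $\dv X=\curl X=0$,
$$\Ja u=\langle x,\Ja X\rangle,\qquad \Ja Z=x\times\Ja X+2AX\times N.$$
By Lagrange's identity,
$$u\,\Ja u+\langle Z,\Ja Z\rangle=|x|^2\langle X,\Ja X\rangle-2\xi\langle AX,X\rangle=2\xi\langle AY,Y\rangle.$$
Also $u^2+|Z|^2=|x|^2|Y|^2$. So the boundary integrand of $Q(u)+Q(Z)$ in \eqref{green} is
$$\langle\nabla_\nu Y,Y\rangle=q(p'-q)-p(q'+p),$$
where we used that $\nabla Y$ is symmetric and trace-free. With \eqref{poh}, we get
\begin{equation}\label{q1}
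Q(u)+Q(Z)=-2\int_{\pd\Sigma}(p^2+pq').
\end{equation}

Next, $\Ja(hN)=-2A\nabla h$ in $\Sigma$, and $Z=pN$ on $\pd\Sigma$. By \eqref{green}, and by \eqref{poh} with $\tilde Y=\nabla h$,
\begin{equation}\label{q2}
Q(hN,Z)=-2\int_\Sigma\xi\langle AY,\nabla h\rangle+\int_{\pd\Sigma}p(\pd_\nu h-p)=-\int_{\pd\Sigma}(p^2+pq').
\end{equation}
Finally, $|d(hN)|^2=|\nabla h|^2+|A|^2h^2$, so $Q(hN)=S(h)$. The result follows from \eqref{q1} and \eqref{q2} on expanding $Q(Z-hN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The function $\xi$ has no interior zero, so it is a first Dirichlet eigenfunction of $\Ja$. Thus $Q\geq0$ on functions vanishing on $\pd\Sigma$, with equality only for multiples of $\xi$.

Let $\mathcal Y$ be the space of harmonic fields whose normal component is a combination of Steklov eigenfunctions with eigenvalues in $(0,1]$. These eigenfunctions have zero boundary integral, so $\dim\mathcal Y=\beta+s(\Sigma)$. For $Y\in\mathcal Y$ we have $S(h)\le0$, and Proposition \ref{quat} gives
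$$Q(u)\le-Q(\Xi)\le0.$$
If $Q(u)=0$, then $\Xi=\xi a$ for some $a\in\R^3$, and taking tangential parts gives $Y=-a^\top$. Hence $Y\mapsto Q(u)$ is negative definite on a subspace of $\mathcal Y$ of codimension at most $3$.
\end{proof}

\section{Immersed surfaces of index four}

\begin{Thm}\label{four}
Let $\Sigma$ be an orientable, immersed free boundary minimal surface in $\B^3$ of index $4$. Then one of the following holds:
\begin{itemize}
\item[(i)] $\Sigma$ is congruent to the critical catenoid;
\item[(ii)] $\Sigma$ is embedded, $g=0$ and $b=3$;
\item[(iii)] $g=1$, $b\in\{2,3\}$, some boundary curve is not simple, and $2\pi<|\Sigma|\le\frac{5\pi}2$.
\end{itemize}
\end{Thm}

\begin{Cor}\label{anti}
Assume in addition that $\Sigma$ has an involution $\tau$ with $x\circ\tau=-x$. Then $\Sigma$ is congruent to the critical catenoid.
\end{Cor}

The genus will be controlled by Theorem \ref{A}. For the number of boundary components we need the following lemma, whose proof is postponed to the end of the section.

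\begin{Lem}\label{bdry}
If $\ind(\Sigma)=4$, then $b\le3$.
\end{Lem}

We also use four known results.
\begin{itemize}
\item[(a)] A free boundary minimal disk in $\B^3$ is flat \cite{N}.
\item[(b)] A free boundary minimal annulus with $\sigma_1=1$ is congruent to the critical catenoid \cite[Theorem 1.2]{FS2}.
\item[(c)] A free boundary minimal immersion into $\B^3$ with $g=0$ and $\sigma_1=1$ is an embedding \cite[Proposition 8.1]{FS2}.
\item[(d)] Every compact orientable surface with boundary satisfies $\sigma_1L\le2\pi(g+b)$ \cite{FS1}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{four}]
We first recall from \cite{D1} why $\sigma_1=1$ and $\Sigma$ is star-shaped. Since $Q(u)<S(u)$ for $u\ne0$, we have $4\geq1+s(\Sigma)$, so $\sigma_1=1$. Suppose that $\xi$ has an interior zero. Then a first Dirichlet eigenfunction $\phi$ of $\Ja$ has $Q(\phi)<0$, and
$$Q(N_a+r\phi+t\xi)=-2\int_\Sigma N_a^2+r^2Q(\phi).$$
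As $\xi$ is not in the kernel of $Q$, Lemma \ref{count} gives $\ind(\Sigma)\geq5$, a contradiction.

If $g=0$, then Lemma \ref{bdry} and (a), (b), (c) give (i) or (ii). From now on, assume that $g\geq1$.

\medskip
CLAIM 1: the restriction of $x$ to some $\Gamma_j$ is not injective.

\medskip
Suppose otherwise. Since $\Sigma$ is star-shaped, $x/|x|$ is a local diffeomorphism from the interior of $\Sigma$ to $S^2$. Remove from $\Sigma$ a thin open collar of the boundary. The boundary curves of the remaining surface have radial projections that are $C^1$-close to the curves $x|_{\Gamma_j}$, and hence simple. Attach to each of them the disk of $S^2$ that is bounded by its projection and lies on the side opposite to the adjacent part of the surface. We obtain a closed surface of genus $g$ with a local homeomorphism to $S^2$. This is a covering, so $g=0$, a contradiction.

\medskip
CLAIM 2: $L>4\pi$.

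\medskip
This is a Li--Yau type inequality (cf. \cite{V}). By Claim 1, some $z\in S^2$ has $m\geq2$ preimages. They all lie on $\pd\Sigma$, by the maximum principle. Away from them,
$$\Delta\log|x-z|=\frac{2\langle x-z,N\rangle^2}{|x-z|^4},\qquad \pd_\nu\log|x-z|=\frac{1-\langle x,z\rangle}{|x-z|^2}=\frac12.$$
We integrate outside small half-disks around the preimages and let their radii tend to zero. This gives
$$\frac L2=m\pi+2\int_\Sigma\frac{\langle x-z,N\rangle^2}{|x-z|^4}>2\pi,$$
which proves the claim.

\medskip
By Claim 2, $\sum_j\lceil L_j/\pi\rceil\geq5$. On the other hand, Theorem \ref{A} gives
\begin{equation}\label{six}
g+\sum_j\lceil L_j/\pi\rceil\le6.
\end{equation}
Hence $g=1$ and $4\pi<L\le5\pi$, which is the stated bound on the area. Finally, $b\le3$ by Lemma \ref{bdry}, and $b=1$ is impossible, since (d) would give $L\le4\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{anti}]
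A star-shaped surface avoids the origin, so $\tau$ has no fixed point, and the Euler characteristic of $\Sigma$ is even. By Theorem \ref{four}, it remains to exclude the case $g=1$, $b=2$, $L>4\pi$.

If $\tau$ exchanges $\Gamma_1$ and $\Gamma_2$, then $L_1=L_2>2\pi$. Otherwise, each $\Gamma_j$ is a smooth closed curve through two antipodal points and is not a great circle, so again $L_j>2\pi$. In both cases the left-hand side of \eqref{six} is at least $7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bdry}]
We use $\R^2$-valued test functions, through an identity in the spirit of the comparison between energy and area in \cite{EM}. Let $Y$ be harmonic, with $Y=p\nu+qT$ on $\pd\Sigma$. Let $u,v$ be functions such that
\begin{equation}\label{sys}
\nabla v+J\nabla u+AY=0.
\end{equation}
Put $e=\int_\Sigma|AY|^2$ and $B=vA-uJA$, so that $|B|^2=|A|^2(u^2+v^2)$. Then
\begin{align*}
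\int_\Sigma(|\nabla u|^2+|\nabla v|^2)&=e-2\int_{\pd\Sigma}uv',\\
\int_\Sigma|\nabla Y|^2&=e-\int_{\pd\Sigma}(2pq'+p^2+q^2),\\
\int_\Sigma\langle\nabla Y,B\rangle&=\int_\Sigma\big(v\dv(AY)-u\dv(JAY)\big)=e+\int_{\pd\Sigma}k(vp-uq).
\end{align*}
The first and third lines follow from \eqref{sys} by integration by parts, and the second is \eqref{b1}. Combining them, we find
\begin{multline}\label{pair}
Q(u)+Q(v)+\int_\Sigma|\nabla Y-B|^2\\
=-\int_{\pd\Sigma}\Big(u^2+2u(v'-kq)+p^2+2p(q'+kv)+v^2+q^2\Big).
\end{multline}

We now impose, for some vectors $a_1,\dots,a_b$, the boundary conditions
\begin{equation}\label{bc}
v=\langle N,a_j\rangle,\qquad q=\langle T,a_j\rangle\qquad\text{on }\Gamma_j.
\end{equation}
By \eqref{bd}, $v'-kq=0$ and $q'+kv=-x_{a_j}$. So \eqref{pair} gives
\begin{equation}\label{neg}
Q(u)+Q(v)\le-\sum_j\int_{\Gamma_j}\Big(u^2+(p-x_{a_j})^2+|a_j|^2-2x_{a_j}^2\Big).
\end{equation}

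The matrix $\int_{\Gamma_j}x\otimes x$ has trace $L_j$. It is positive definite, since $\Gamma_j$ does not lie in a great circle. So its two smallest eigenvalues are less than $L_j/2$. We take $a_j$ in the plane spanned by two corresponding eigenvectors. The right-hand side of \eqref{neg} is then negative, unless all the $a_j$ vanish and $u=p=0$ on $\pd\Sigma$. In that case $Y=0$, and $u,v$ are harmonic with zero boundary values, so they vanish too.

It remains to count the solutions of \eqref{sys} and \eqref{bc}. Take $Y=\nabla h+Y_0$, where $h$ is harmonic with $h=x_{a_j}$ on $\Gamma_j$, and $Y_0$ is a harmonic field normal to $\pd\Sigma$. The data $(a_1,\dots,a_b,Y_0)$ range over a space of dimension $2b+\beta$. Define $v$ by $\Delta v=-\dv(AY)$ and \eqref{bc}. The field $\nabla v+AY$ is divergence-free. It has the form $-J\nabla u$ as soon as its fluxes across $\beta$ generators of $H_1(\Sigma)$ vanish, and $u$ is then determined up to a constant.

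So the solutions form a space of dimension at least $2b+1$, on which $Q(u)+Q(v)$ is negative definite. Hence $2b+1\le2\ind(\Sigma)=8$.
\end{proof}

\begin{thebibliography}{ACS}

\bibitem[ACS]{ACS} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Index estimates for free boundary minimal hypersurfaces}, Math. Ann. 370 (2018), 1063--1078.

\bibitem[C]{C} A. Carlotto, \emph{There exist no embedded index six minimal surfaces in the round three-sphere}, arXiv:2611.36543.

\bibitem[CM]{CM} O. Chodosh and D. Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. 123 (2023).

\bibitem[D1]{D1} B. Devyver, \emph{Index of the critical catenoid}, Geom. Dedicata 199 (2019), 355--371.

\bibitem[D2]{D2} B. Devyver, \emph{A new eigenvalue problem for free boundary minimal submanifolds in the unit ball}, arXiv preprint (2019).

\bibitem[EM]{EM} N. Ejiri and M. Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008), 223--239.

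\bibitem[FS1]{FS1} A. Fraser and R. Schoen, \emph{The first Steklov eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math. 226 (2011), 4011--4030.

\bibitem[FS2]{FS2} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. 203 (2016), 823--890.

\bibitem[KS]{KS} M. Karpukhin and M. B. Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023.

\bibitem[Li]{Li} M. Li, \emph{Free boundary minimal surfaces in the unit ball: recent advances and open questions}, arXiv:1907.05053.

\bibitem[N]{N} J. C. C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. 89 (1985), 1--19.

\bibitem[R]{R} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006), 69--92.

\bibitem[S]{S} P. Sargent, \emph{Index bounds for free boundary minimal surfaces of convex bodies}, Proc. Amer. Math. Soc. 145 (2017).

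\bibitem[SZ]{SZ} G. Smith and D. Zhou, \emph{The Morse index of the critical catenoid}, Geom. Dedicata 201 (2019).

\bibitem[T1]{T1} H. Tran, \emph{Index characterization for free boundary minimal surfaces}, Comm. Anal. Geom. 28 (2020).

\bibitem[T2]{T2} H. Tran, \emph{The Morse index of prismatic free boundary minimal surfaces in the unit ball}, arXiv:2610.02078.

\bibitem[U]{U} F. Urbano, \emph{Minimal surfaces with low index in the three-dimensional sphere}, Proc. Amer. Math. Soc. 108 (1990), 989--992.

\bibitem[V]{V} A. Volkmann, \emph{A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. 24 (2016).

\end{thebibliography}

\end{document}
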